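\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\tr{\operatorname{tr}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\fO}{\mathcal O}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title{Frobenius orbits and Hodge cohomology of \'etale Nori finite bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F40, 14J60, 14G17}
\keywords{Hodge cohomology, \'etale Nori finite vector bundles, Frobenius orbits}

\begin{abstract}
We give a short proof of Cuong's theorem that twisting an \'etale Nori finite vector bundle by a field automorphism preserves the dimensions of its Hodge cohomology groups. In characteristic $p$ we also remove his hypothesis that the monodromy be realizable over a finite field. An example shows that, in dimension greater than $p$, the range of degrees $i\leqslant p$ in his statement has to be corrected to $i<p$.
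\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $X$ a smooth connected projective variety over $k$. For a vector bundle $V$ on $X$, we write $h^i_\Hdg(V)$ for the dimension of
$$H^i_\Hdg(X,V)=\bigoplus_j H^{i-j}(X,V\otimes\Omega^j_{X}).$$
Pink and Roessler \cite{pr} studied these numbers for a line bundle $L$ of finite order $n$. They found them to be the same for all generators of the cyclic group $\langle L\rangle$, both in characteristic zero and, under the hypotheses of the question below, in characteristic $p\nmid n$. The case $n=p$ was settled for ordinary varieties by Esnault and Ogus \cite{eo}.

In higher rank, Cuong \cite{cu} considered \'etale Nori finite bundles. These are the bundles $V_\rho$ obtained from a finite \'etale Galois covering $Y\to X$ with group $G$ and a representation $\rho:G\to\GL_r(k)$. Applying $\sigma\in\Aut(k)$ to the matrix entries gives another representation $\sigma\rho$, and he asked the following.

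\begin{question}\label{q}
Suppose that $k$ has characteristic zero, or that $k$ has characteristic $p\geqslant\dim X$ and $X$ lifts to $W_2(k)$. Does $h^i_\Hdg(V_\rho)=h^i_\Hdg(V_{\sigma\rho})$ hold for all $i$, $\rho$ and $\sigma$?
\end{question}

Cuong's theorem says that it does in characteristic $p$ when $\rho$ is realizable over $\overline\bF_p$ \cite[Proposition 2.7]{cu}, and that it always does in characteristic zero \cite[Proposition 2.11]{cu}. As he reports, Sauter had earlier obtained the latter case by transcendental methods. His proof starts from a uniform bound for the Hodge numbers of all Frobenius pullbacks, due to Esnault and proved by an induction in Nori's Tannaka category. To reach characteristic zero he adds Brauer's theorem on cyclotomic splitting fields, the decomposition map, and Dirichlet's theorem on primes.

In Section \ref{s2} we prove the theorem with none of these tools. We keep only the decomposition theorem of Deligne--Illusie, on which \cite{pr} and \cite{cu} also rest. It implies that Frobenius pullback cannot decrease $h^i_\Hdg$. As each of $\rho$ and $\sigma\rho$ lies in the Frobenius orbit of the other, the equality follows. In characteristic zero, a trace formula separates $\rho$ from the geometry, so that $\rho$ need not be reduced modulo $p$ at all. The inequality goes back to \cite{di} and \cite[Lemma 11.1]{ev}. Its use along a finite orbit, followed by reduction modulo $p$, is the method of Pink and Roessler for line bundles.

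In Section \ref{s3} we observe that, for an arbitrary $\rho$, the twist $\sigma\rho$ still lies in the \emph{closure} of the Frobenius orbit. The same proof therefore answers Question \ref{q} completely (Proposition \ref{general}). The closed Frobenius stable sets of representations used there are analogues of the jump loci in the Picard variety considered in \cite{pr}.

One point of the original statement must be corrected. Without any bound on $\dim X$, \cite[Proposition 2.7]{cu} asserts the equality for $i\leqslant p$. We prove it for $i<p$, and for all $i$ when $\dim X\leqslant p$. The remaining case $i=p<\dim X$ is false in general: Proposition \ref{example} gives a counterexample with $p=2$. We do not decide this case for odd $p$.

\section{Hodge cohomology of twisted vector bundles}\label{s2}

Let $\pi:Y\to X$ be a connected finite \'etale Galois covering with group $G$. We let $G$ act on $Y$ on the right, hence on functions and cohomology on the left. For $\rho:G\to\GL_r(k)$, the bundle
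$$V_\rho=(\pi_*\fO_Y\otimes_k\rho)^G$$
is the descent of $\fO_Y^r$ with the $\rho(g)$ as gluing matrices. In characteristic $p$, let $F$ be the Frobenius of $k$ and $F_X$ the absolute Frobenius of $X$. Pulling back by Frobenius raises the entries of gluing matrices to the $p$-th power, so
\begin{equation}\label{frob}
F_X^*V_\rho\simeq V_{F\rho}.
\end{equation}

The theorem of Deligne--Illusie \cite[Th\'eor\`eme 2.1, Corollaire 2.3]{di} states that if $X$ lifts to $W_2(k)$, then
$$\tau_{<p}F_{X*}\Omega^\bullet_X\simeq\bigoplus_{j<p}\Omega^j_X[-j]$$
in the derived category of $\fO_X$-modules, and that $F_{X*}\Omega^\bullet_X\simeq\bigoplus_{j}\Omega^j_X[-j]$ if moreover $\dim X\leqslant p$. Accordingly, our hypothesis in characteristic $p$ will be
\begin{equation}\label{hyp}
X\text{ lifts to }W_2(k),\quad\text{and}\quad i<p\ \text{ or }\ \dim X\leqslant p.\tag{$*$}
\end{equation}

\begin{lemma}\label{mono}
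Under \eqref{hyp}, one has $h^i_\Hdg(V_\rho)\leqslant h^i_\Hdg(V_{F\rho})$ for every $\rho$.
\end{lemma}
\begin{proof}
Put $K=V_\rho\otimes F_{X*}\Omega_X^\bullet$. The truncation $\tau_{<p}$ does not affect hypercohomology in degrees $<p$, so the decomposition gives $\dim\mathbb H^i(X,K)=h^i_\Hdg(V_\rho)$. By \eqref{frob} and the projection formula, $K^j=F_{X*}(V_{F\rho}\otimes\Omega^j_X)$. Since $F_X$ is affine and $k$ is perfect, $F_{X*}$ preserves dimensions of cohomology groups. Hence
$$\dim\mathbb H^i(X,K)\leqslant\sum_j\dim H^{i-j}(X,K^j)=h^i_\Hdg(V_{F\rho}),$$
as required.
\end{proof}

\begin{proposition}\label{finite}
Assume \eqref{hyp}. If $\rho$ is realizable over $\overline\bF_p$, then $h^i_\Hdg(V_\rho)=h^i_\Hdg(V_{\sigma\rho})$ for every $\sigma\in\Aut(k)$.
\end{proposition}
\begin{proof}
After a change of basis, the entries of $\rho$ lie in a finite field, on which $\sigma$ acts as some $F^n$ with $n\geqslant0$. So $h^i_\Hdg(V_\rho)\leqslant h^i_\Hdg(V_{\sigma\rho})$ by Lemma \ref{mono}. Replacing $(\rho,\sigma)$ by $(\sigma\rho,\sigma^{-1})$ gives the opposite inequality.
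\end{proof}

\begin{proposition}\label{zero}
If $k$ has characteristic zero, then $h^i_\Hdg(V_\rho)=h^i_\Hdg(V_{\sigma\rho})$ for all $i$, $\rho$ and $\sigma\in\Aut(k)$.
\end{proposition}
\begin{proof}
Let $H=H^i_\Hdg(Y,\fO_Y)$. Since $\pi$ is \'etale and taking invariants is exact,
$$h^i_\Hdg(V_\rho)=\dim(H\otimes\rho)^G=\frac1{|G|}\sum_{g\in G}\tr(g|H)\tr\rho(g).$$
Applying $\sigma$ to this integer, we see that it is enough to show that $\sigma$ fixes each $\tr(g|H)$. Fix $g$, of order $n$, and let $m(\zeta)$ be the multiplicity of $\zeta\in\mu_n(k)$ as an eigenvalue of $g$ on $H$. We show that $m(\sigma\zeta)=m(\zeta)$.

Replace $X$ by $Y/\langle g\rangle$. Then $m(\zeta)=h^i_\Hdg(L_\zeta)$, where $L_\zeta$ is the line bundle of the character $g\mapsto\zeta^{-1}$. Spread $Y\to X$ out to a $\langle g\rangle$-torsor between smooth projective schemes with geometrically connected fibers over a finitely generated ring $R\subset k$ containing $\mu_n(k)$. After inverting an element of $R$, we may assume that $R$ is smooth over $\bZ$ and that all Hodge cohomology modules of the $L_\zeta$ are free, hence compatible with base change.

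Take an integer $N\geqslant\max(n,i)$ so large that every prime $p>N$ admits a homomorphism $R\to\overline\bF_p$. By smoothness this homomorphism lifts to $W_2(\overline\bF_p)$, so the corresponding fiber satisfies \eqref{hyp}. Proposition \ref{finite} gives $m(\zeta^p)=m(\zeta)$ for all $\zeta$ and all $p>N$. Finally, $(\bZ/N!)^\times\to(\bZ/n)^\times$ is onto, so $\sigma$ acts on $\mu_n(k)$ by $\zeta\mapsto\zeta^a$ with $a$ a product of primes $>N$. Thus $m(\sigma\zeta)=m(\zeta)$.
\end{proof}

\section{Frobenius orbits of vector bundles}\label{s3}

The proof of Cuong's theorem is now complete. In this section $k$ has characteristic $p>0$, and we examine the two restrictions in Proposition \ref{finite}, on the representation and on the degree. The first is removed by the following lemma, which rests on the classical interpolation of $\bF_p$-linear maps by additive polynomials (Moore, Ore).

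\begin{lemma}\label{orbit}
Let $t=(t_1,\ldots,t_s)\in k^s$ and let $\tau:\bF_p[t_1,\ldots,t_s]\to k$ be a ring homomorphism. Then $\tau(t)$ lies in the Zariski closure of $\{F^n(t):n\geqslant0\}$.
\end{lemma}
\begin{proof}
Let $f=\sum c_\alpha T^\alpha$ be a polynomial over $k$ vanishing at all $F^n(t)$. The elements $t^\alpha$ with $c_\alpha\neq0$ span an $\bF_p$-subspace $U\subset k$ of some finite dimension $d$. A nonzero polynomial of degree $<p^d$ cannot vanish on $U$. So $F^0,\ldots,F^{d-1}$ are linearly independent in the $d$-dimensional $k$-vector space $\Hom_{\bF_p}(U,k)$, and we can write $\tau|_U=\sum a_nF^n$. Then $f(\tau(t))=\sum c_\alpha\tau(t^\alpha)=\sum a_nf(F^n(t))=0$.
\end{proof}

\begin{proposition}\label{general}
Under \eqref{hyp}, one has $h^i_\Hdg(V_\rho)=h^i_\Hdg(V_{\sigma\rho})$ for every $\rho:G\to\GL_r(k)$ and every $\sigma\in\Aut(k)$.
\end{proposition}
\begin{proof}
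The representations $\rho':G\to\GL_r(k)$ form a closed subset $P$ of $k^{r^2|G|}$. Descent with the universal matrices gives a vector bundle on $X\times P$ whose fiber over $\rho'$ is $V_{\rho'}$. By semicontinuity, the set of $\rho'$ with $h^i_\Hdg(V_{\rho'})\geqslant h^i_\Hdg(V_\rho)$ is closed. It contains all $F^n\rho$ by Lemma \ref{mono}, hence $\sigma\rho$ by Lemma \ref{orbit}. The opposite inequality follows by symmetry, as before.
\end{proof}

\begin{remark}
Lemma \ref{orbit} also recovers the fact that $\rho$ is realizable over $\overline\bF_p$ whenever $V_\rho$ is Frobenius periodic \cite[Proposition 3.5]{cu}. Let $t$ be the tuple of entries of $\rho$. By the lemma, the closure $O$ of its Frobenius orbit is the set of $k$-points of $\Spec\bF_p[t]$, so the $\overline\bF_p$-points are dense in $O$. As $\rho=H^0(Y,\pi^*V_\rho)$, periodicity implies that the $F^n\rho$ fall into finitely many conjugacy classes. The union of these classes meets $O$ in a dense constructible set, which must contain an $\overline\bF_p$-point. So some $F^n\rho$, and therefore $\rho$, is realizable over $\overline\bF_p$.
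\end{remark}

We turn to the restriction on the degree. Petrov \cite{pe} showed that the Deligne--Illusie decomposition can fail in degree $p$. From his work we borrow the idea of letting a group act on a power of an abelian variety, and of exploiting the non-splitting of $S^2M\to\Lambda^2M$ in characteristic $2$. The verification below does not use his results.

\begin{proposition}\label{example}
Let $p=2$. There exist a variety $X$ which lifts to $W(k)$, a covering $Y\to X$ as above and a representation $\rho:G\to\GL_3(\bF_{16})$ such that $h^2_\Hdg(V_{F^2\rho})<h^2_\Hdg(V_\rho)$.
\end{proposition}
\begin{proof}
\emph{The construction.} Let $B$ be the Jacobian of the genus $2$ curve $y^2+y=x^5$, on which $\mu_5$ acts by $x\mapsto\zeta x$. The same formulas lift the curve and the action to $W(k)$. Let $\chi$ be the tautological character of $\mu_5$. We call the $\chi^w$-eigenspace of a module its part of weight $w$, and mark it by a subscript. The space $H^0(B,\Omega^1)$ has the basis $dx,\ x\,dx$, of weights $1,2$. The space $H^1(B,\fO)$ has as a basis the \v Cech classes $[y/x],\ [y/x^2]$, of weights $4,3$. Since $(y/x)^2=y/x^2+x^3$,
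\begin{equation}\label{hw}
F_B^*[y/x]=[y/x^2].
\end{equation}

Let $A\simeq B^3$ be the kernel of the sum map $B^4\to B$. It carries an action of $G=\langle\gamma\rangle\times\langle\iota\rangle\times\mu_5$, where $\gamma$ is the cyclic shift of order $4$ and $\iota=-1$. Serre's construction \cite[\S20]{se} gives a smooth complete intersection threefold $Z$ with a free $G$-action, cut out by invariant forms in the projective space of a multiple of the regular representation. As $G$ permutes the monomials, these forms lift to invariant forms over $W(k)$. We take $Y=A\times Z$ and $X=Y/G$. The action is free, and $X$ lifts to $W(k)$.

Put $\nu=1+\gamma+\gamma^2+\gamma^3$ and $M=k[\gamma]/(\nu)$, with $\iota$ and $\mu_5$ acting trivially. Let $e_s\in M$ be the class of $\gamma^s$. In total degrees $\leqslant2$ the Hodge cohomology of $Z$ is that of projective space \cite[Th\'eor\`eme 1.5]{de}, while that of $A$ is an exterior algebra. So the $G$-modules $H^b=H^b_\Hdg(Y,\fO_Y)$ are
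$$H^0=k,\qquad H^1=M\otimes(\chi\oplus\chi^2\oplus\chi^3\oplus\chi^4),\qquad H^2=\Lambda^2H^1\oplus k.$$
Each of them is isomorphic to its twist by $F$. Set $\rho_w=M^\vee\otimes\chi^{-w}$ and $\rho=\rho_2$, so that $F^2\rho=\rho_3$.

\emph{Reduction to one differential.} For $w=2,3$, consider the direct sum over $j$ of the Hochschild--Serre spectral sequences of the sheaves $V_{\rho_w}\otimes\Omega^j_X$, shifted by $j$:
$$E_2^{a,b}=H^a(G,H^b\otimes\rho_w)\ \Longrightarrow\ H^{a+b}_\Hdg(X,V_{\rho_w}).$$
The row $b=0$ vanishes because $H^0$ has weight $0$. Hence
$$h^2_\Hdg(V_{\rho_w})=\dim E_2^{1,1}+\dim E_2^{0,2}-\operatorname{rank}(d_2:E_2^{0,2}\to E_2^{2,1}).$$
Twisting by $F^2$ shows that the first two terms are the same for $w=2$ and $w=3$. For $w=2$, the target of $d_2$ lies in the summand $j=1$. The source has no such summand, since $H^1(Y,\Omega^1)$ has only the weights $0,1,4$. Thus $d_2=0$ for $w=2$. It remains to show that $d_2\neq0$ for $w=3$, that is, that the edge map to $E_2^{0,2}$ is not onto.

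Let $Y'=Y/\langle\iota\rangle$. The summand $j=0$ of this edge map factors through
$$\Hom_G(M\otimes\chi^3,H^2(Y',\fO))\longrightarrow\Hom_G(M\otimes\chi^3,H^2(Y,\fO)).$$
These two spaces are the kernels of $\nu$ on $H^2(Y',\fO)_3$ and on $H^2(Y,\fO)_3$. The bottom row of the Hochschild--Serre spectral sequence of $Y\to Y'$ has weight $0$. Therefore $H^1(Y',\fO)_4=H^1(Y,\fO)_4=M$, and the kernel of $H^2(Y',\fO)_3\to H^2(Y,\fO)_3$ is $H^1(\langle\iota\rangle,M)\simeq M$, which is killed by $\nu$.

Regard the $e_s$ as elements of $H^1(Y',\fO)_4$ and put $\xi=e_0+e_2=e_1+e_3$. The cup product $u=e_0e_1$ has weight $3$, and
$$\nu u=(e_0+e_2)(e_1+e_3)=\xi^2.$$
Classes of degree $1$ have square zero on $Y$, so the image $\bar u\in H^2(Y,\fO)_3$ of $u$ is killed by $\nu$. On the other hand, every preimage $u'\in H^2(Y',\fO)_3$ of $\bar u$ satisfies $\nu u'=\nu u=\xi^2$. So it suffices to prove that $\xi^2\neq0$ on $Y'$.

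\emph{The square of $\xi$.} We use the exact sequence $0\to\fO\xrightarrow{v}W_2\fO\to\fO\to0$. It is exact on global sections of connected projective varieties, so $v$ is injective on $H^1$. The Witt addition rule $(a,0)+(b,0)=(a+b,ab)$, applied to a \v Cech cocycle, shows that the connecting map $H^1(\fO)\to H^2(\fO)$ is the cup square. If $\xi^2=0$, then $\xi$ thus lifts to $H^1(Y',W_2\fO)$. The pullback of a lift is an $\iota$-invariant class
$$\eta\in H^1(Y,W_2\fO)=H^1(A,W_2\fO),$$
where the equality comes from the K\"unneth formula for $\fO$ and the five lemma.

However, $\iota$ acts on $H^1(A,W_2\fO)$ as $-1$. Indeed, restriction to the two axes is injective on $H^1(A\times A,\fO)$, hence on $H^1(A\times A,W_2\fO)$. So the pullback of $\eta$ by the group law is $\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$, and restricting to the antidiagonal gives $\eta+\iota^*\eta=0$. It follows that $0=2\eta=v(F_A^*\xi)$, whence $F_A^*\xi=0$ in $H^1(A,\fO)$. But \eqref{hw} gives $F_A^*\xi=(e_0+e_2)\otimes[y/x^2]\neq0$, a contradiction.
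\end{proof}

\end{document}
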